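# Hadamard mirror descent: an elementary convergence proof and explicit rates on entanglement polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doğan, Sakabe and Walter recently introduced Hadamard mirror descent, proved that it converges at rate $\mathcal O(1/k)$, and deduced algorithms for convex optimization on moment polytopes. We give simpler proofs of their convergence theorem and of its effective forms, with no additional hypotheses:

- We derive the convergence theorem from one geometric fact: the Riemannian logarithm is $1$-Lipschitz. Busemann functions enter only through their definition.
- We obtain the rate on arbitrary moment polytopes by compactness, without the shifting trick.
- For a Gaussian integer tensor $T$, we bound the constant in the rate by $\log(n_1\cdots n_d\|T\|^2)$. This replaces an unspecified polynomial and needs neither invariant theory nor a generic change of basis.
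- We derive the entropy inequality behind the algorithm for quantum functionals from the three-lines theorem, without quantum data processing.

## 1 Introduction

Many tensor parameters, including the quantum functionals [CVZ18], are optimal values of convex programs over a moment polytope. Such a polytope rarely has a usable list of vertices or facets. It is, however, described by the gradients of a geodesically convex function $f$ on a Hadamard manifold $\mathcal M$. This led Hirai [Hir25] to the problem
$$\text{minimize } Q(\nabla f(x))\quad\text{over } x\in\mathcal M,$$
which he solved by a continuous-time flow on several classes of manifolds. Doğan, Sakabe and Walter [DSW26] recognized the discretized flow as a form of mirror descent and established its rate on every Hadamard manifold.

We give a short proof of their main theorem (Section 1.1). We then simplify the more demanding steps that turn it into an iteration bound (Sections 1.2 and 1.3). No lemma of [DSW26] is assumed. As in that paper, we count iterations in exact arithmetic.

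### 1.1 Framework and main theorem

We identify tangent and cotangent vectors through the metric. Let $f\colon\mathcal M\to\mathbb R$ be differentiable and geodesically convex. Let $Q\colon T\mathcal M\to\mathbb R\cup\{\infty\}$ be invariant under parallel transport. Assume that each restriction $Q_x=Q|_{T_x\mathcal M}$ is convex, and is finite near and differentiable at $\nabla f(x)$. *Hadamard mirror descent* with step size $\eta>0$ is the iteration
$$x_{k+1}=\exp_{x_k}\bigl(-\eta\,\nabla Q_{x_k}(\nabla f(x_k))\bigr).\tag{1.1}$$
Write $q_k=Q(\nabla f(x_k))$ and $\log_x=\exp_x^{-1}$. The *step-size condition* of [DSW26] is
$$\eta(q_{k+1}-q_k)\le f(x_k)-f(x_{k+1})+\langle\nabla f(x_k),\log_{x_k}x_{k+1}\rangle\qquad(k\ge0).\tag{1.2}$$
For a geodesic ray $\gamma$ of any speed, let $b^\gamma$ be its Busemann function and put $f^\gamma=f+b^\gamma$.

**Theorem 1.1** (Convergence of Hadamard mirror descent, see Theorem 3.2 and Lemma 3.3). *Under (1.2), every geodesic ray $\gamma$ and every $k\ge1$ satisfy*
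$$Q(\nabla f(x_k))-Q(\dot\gamma(0))\le\frac{f^\gamma(x_0)-\inf f^\gamma}{\eta k}.$$
*Moreover, $Q(\nabla f(x_k))\to\inf_xQ(\nabla f(x))$. Condition (1.2) holds if $(f,Q)$ is $L$-relatively smooth and $\eta\le1/L$.*

This is [DSW26, Thms. 1.1 and 5.5]. There, $\xi$ denotes the asymptotic class of $\gamma$, and $Q(\dot\gamma(0))$ is written $Q(\xi)$.

The original proof, the only one we know of, differentiates $b^\gamma$ and uses its convexity. It then needs $Q(-\nabla b^\gamma)$ to be constant on $\mathcal M$. Hirai had obtained such an invariance from Berger's holonomy theorem. In [DSW26, App. B] it follows from two angle estimates for asymptotic rays and the lower semicontinuity of $Q$.

We keep the Lyapunov function $f^\gamma$ and the telescoping sum of [DSW26], which descend from the Euclidean theory [NY83, BBT17, LFN18]. We also borrow their idea of transporting vectors through a distant point $\gamma(t)$. The difference is that we work with the squared distance to $\gamma(t)$ at finite $t$, where invariance of $Q$ is just the hypothesis. The error then occurs in an inner product and never inside $Q$. Asymptotic rays, regularity and convexity of $b^\gamma$, and semicontinuity of $Q$ all become unnecessary.

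### 1.2 Convex optimization on moment polytopes

Let a connected self-adjoint group $G$ act on a vector $v\ne0$, with moment map $\mu$ and moment polytope $\Delta(v)$; see Section 2.2. Call $\Phi$ *admissible* if it is lower semicontinuous, convex, $K$-invariant and differentiable on the interior of its domain, and this interior contains $\mu(G\cdot v)$. In this setting (1.1) becomes
$$v_{k+1}=e^{-\frac\eta2\nabla\Phi(\mu(v_k))}\cdot v_k,\qquad v_0=v.\tag{1.3}$$

**Theorem 1.2** (Moment polytopes, see Sections 4.1–4.3). *There is a constant $\kappa(v)<\infty$ such that, for every admissible $\Phi$ and under the step-size condition,*
$$0\le\Phi(\mu(v_k))-\min_{p\in\Delta(v)}\Phi(p)\le\frac{\kappa(v)}{\eta k}\qquad(k\ge1).$$
*The condition holds if $\Phi$ is $L$-smooth and $\eta LD(\pi)^2\le2$, where $D(\pi)$ is the weight diameter.*

This is [DSW26, Thm. 1.2]. Its original proof needs a ray that represents a minimizer and has $\inf f^\gamma>-\infty$. Such a ray is supplied by the shifting trick of geometric invariant theory [Nes84, BFG+19, FW20]. We instead choose the ray *after* running the algorithm, so that $f^\gamma$ must be bounded only at the point $x_k$.

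### 1.3 Entanglement polytopes and quantum functionals

Let $\mathrm{GL}(n_1)\times\dots\times\mathrm{GL}(n_d)$ act on the last $d$ factors of $\mathbb C^{n_0}\otimes\mathbb C^{n_1}\otimes\dots\otimes\mathbb C^{n_d}$. Then $\mu(T)=(\rho_1,\dots,\rho_d)$ consists of the marginals $\rho_\ell=T^{(\ell)}T^{(\ell)\dagger}/\|T\|^2$, where $T^{(\ell)}$ is the $\ell$-th flattening.

**Theorem 1.3** (Entanglement polytopes, see Section 4.4). *For the tensor action, any $\eta\le1/(dL)$ satisfies the step-size condition when $\Phi$ is $L$-smooth. If $T\neq0$ has Gaussian integer entries, then*
$$\kappa(T)\le\log\bigl(n_1\cdots n_d\,\|T\|^2\bigr).$$

This sharpens [DSW26, Thm. 1.4], whose constant is an unspecified polynomial. That bound combines a capacity estimate from highest weight vectors [BFG+18] with an effective genericity theorem [BCL+25]. We use antisymmetrizers and Hoeffding's inequality.

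For a probability vector $\theta$, the logarithmic quantum functional is $E_\theta(T)=\max_{p\in\Delta(T)}\sum_\ell\theta_\ell H(p_\ell)$. Here $H$ denotes Shannon or von Neumann entropy. If $T$ is *concise*, meaning that its marginals are invertible, *entropic tensor scaling* is the iteration
$$T_{k+1}=\bigl(\rho_1^{-\theta_1/2},\dots,\rho_d^{-\theta_d/2}\bigr)\cdot T_k,\qquad(\rho_1,\dots,\rho_d)=\mu(T_k),\quad T_0=T.\tag{1.4}$$

**Theorem 1.4** (Quantum functionals, see Section 5). *For every concise $T$ and every $k\geq1$,*
$$0\le E_\theta(T)-\sum_\ell\theta_\ell H(\mu(T_k)_\ell)\le\frac{\kappa(T)}k.$$

Together with Theorem 1.3, this gives [DSW26, Thm. 1.5] with an explicit constant.

### 1.4 Organization of the paper

Section 2 lists the standard facts we use. Section 3 proves Theorem 1.1 and depends only on Section 2.1. Section 4 proves Theorems 1.2 and 1.3, and Section 5 proves Theorem 1.4. Appendix A extends the explicit bound to the other actions treated in [DSW26].

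## 2 Preliminaries

### 2.1 Hadamard manifolds

Let $\tau_{x\to y}$ denote parallel transport along the geodesic from $x$ to $y$, so that $\tau_{x\to y}\log_xy=-\log_yx$. We use nonpositive curvature through the law of cosines [BH99, Ch. II.1], in the form
$$\|\log_zx-\log_zy\|\le\operatorname{dist}(x,y)\qquad(x,y,z\in\mathcal M).\tag{2.1}$$
The Busemann function of a geodesic ray $\gamma$ is
$$b^\gamma(x)=\lim_{t\to\infty}\|\dot\gamma\|\bigl(\operatorname{dist}(x,\gamma(t))-t\|\dot\gamma\|\bigr).$$
The limit exists by the triangle inequality, and $b^\gamma(\gamma(0))=0$.

### 2.2 Symmetric spaces and Kempf–Ness functions

References for this subsection are [Hel78, Wal17, BFG+19]. Let $G\subseteq\mathrm{GL}(n)$ be a connected Zariski-closed subgroup with $G^\dagger=G$. Put $K=G\cap\mathrm U(n)$, and let $\mathbb H$ be the Hermitian part of $\operatorname{Lie}G$. Then $P=\{g^\dagger g:g\in G\}=\exp\mathbb H$ is a Hadamard manifold with the following geometry:

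- The tangent vectors at $g^\dagger g$ are $g^\dagger Xg$ with $X\in\mathbb H$, and $\langle g^\dagger Xg,g^\dagger Yg\rangle=\operatorname{tr}[XY]$.
- The exponential map sends $g^\dagger Xg$ to $g^\dagger e^Xg$.
- Every parallel transport from $g^\dagger g$ to $h^\dagger h$ has the form $g^\dagger Xg\mapsto h^\dagger u^\dagger Xuh$ for some $u\in K$.

Fix a maximal commuting subspace $\mathbb A\subseteq\mathbb H$ and a Weyl chamber in it. Each $X\in\mathbb H$ is $K$-conjugate to exactly one point $s(X)$ of this chamber.

Let $\pi$ be a rational representation of $G$ on which $K$ acts unitarily, and let $\Pi$ be its derivative. Hermitian inner products are linear in the second argument. For $v\ne0$, the *moment map*, *moment polytope* and *Kempf–Ness function* are given by
$$\operatorname{tr}[\mu(v)X]=\frac{\langle v,\Pi(X)v\rangle}{\|v\|^2},\qquad\Delta(v)=\overline{s(\mu(G\cdot v))},\qquad f_v(x)=\log\langle v,x\cdot v\rangle,$$
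where $\mu(v),X\in\mathbb H$ and $x\in P$. Along each geodesic $f_v$ is a log-sum-exp function, hence convex. Its gradient is $\nabla f_v(g^\dagger g)=g^\dagger\mu(g\cdot v)g$. We use that $\Delta(v)$ is compact, but not that it is a polytope.

The *weight diameter* $D(\pi)$ is the maximum of $\lambda_{\max}(\Pi(X))-\lambda_{\min}(\Pi(X))$ over $X\in\mathbb H$ with $\|X\|_{\rm F}=1$. A function is *$L$-smooth* if it is finite and its gradient is $L$-Lipschitz.

An objective may also be given as a Weyl-invariant function $\phi$ on $\mathbb A$. Then $\Phi=\phi\circ s$ inherits convexity, lower semicontinuity and, for convex $\phi$, differentiability [Lew96, Thms. 4.3 and 6.1]. As noted in [DSW26], applying this to $\frac L2\|\cdot\|_{\rm F}^2-\phi$ also transfers $L$-smoothness. We therefore work with $\Phi$ throughout.

## 3 Hadamard mirror descent

In this section, $f$ and $Q$ are as in Section 1.1. We first prove convergence under (1.2), and then check that relative smoothness implies (1.2).

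### 3.1 Convergence analysis

For a geodesic ray $\gamma$ and $y\in\mathcal M$, put
$$w_t(y)=\tau_{\gamma(t)\to y}\,\dot\gamma(t).$$
This vector is a parallel transport of $\dot\gamma(0)$, so $Q(w_t(y))=Q(\dot\gamma(0))$ for every $t$.

**Lemma 3.1** (A distant point). *For all $x,y\in\mathcal M$, as $t\to\infty$,*
$$\log_y\gamma(t)=t\,w_t(y)+\mathcal O(1),\tag{3.1}$$
$$-\langle w_t(y),\log_yx\rangle\le b^\gamma(x)-b^\gamma(y)+o(1).\tag{3.2}$$

*Proof.* Let $z=\gamma(t)$. The isometry $\tau_{y\to z}$ sends $\log_yz-t\,w_t(y)$ to $\log_z\gamma(0)-\log_zy$. By (2.1), this vector has norm at most $\operatorname{dist}(\gamma(0),y)$, which proves (3.1).

Next, square (2.1) with base point $y$ and drop the term $\|\log_yx\|^2$. This gives
$$-\frac1t\langle\log_yz,\log_yx\rangle\le\frac{\operatorname{dist}(x,z)+\operatorname{dist}(y,z)}{2t}\,\bigl(\operatorname{dist}(x,z)-\operatorname{dist}(y,z)\bigr).$$
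On the right, the first factor tends to $\|\dot\gamma\|$ and the second is bounded. So the product tends to $b^\gamma(x)-b^\gamma(y)$. Inserting (3.1) on the left proves (3.2). ∎

At $y=\gamma(0)$ we have $w_t(y)=\dot\gamma(0)$, so (3.2) becomes
$$b^\gamma(x)\ge-\langle\dot\gamma(0),\log_{\gamma(0)}x\rangle.\tag{3.3}$$

**Theorem 3.2** (Convergence under the step-size condition). *Under (1.2), for every geodesic ray $\gamma$ and every $k\ge1$,*
$$\eta k\,\bigl(q_k-Q(\dot\gamma(0))\bigr)\le f^\gamma(x_0)-f^\gamma(x_k).\tag{3.4}$$
*Moreover, $q_k$ is nonincreasing with limit $\inf_xQ(\nabla f(x))$, which may be $-\infty$.*

*Proof.* The right side of (1.2) is nonpositive by convexity of $f$, so $(q_k)$ is nonincreasing.

For (3.4) we may assume $Q(\dot\gamma(0))<\infty$. Write $x=x_j$, $y=x_{j+1}$ and $w=\tau_{y\to x}w_t(y)$. Convexity of $Q_x$ and (1.1) give
$$\eta\bigl(q_j-Q(w)\bigr)\le\langle w-\nabla f(x),\log_xy\rangle.$$
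Add (1.2), and use $Q(w)=Q(\dot\gamma(0))$ and $\langle w,\log_xy\rangle=-\langle w_t(y),\log_yx\rangle$:
$$\eta\bigl(q_{j+1}-Q(\dot\gamma(0))\bigr)\le f(x)-f(y)-\langle w_t(y),\log_yx\rangle.$$
By (3.2), the right side is at most $f^\gamma(x_j)-f^\gamma(x_{j+1})+o(1)$. Let $t\to\infty$, sum over $j<k$, and use $q_{j+1}\ge q_k$. This proves (3.4).

Finally, fix any $y\in\mathcal M$ and take $\gamma(t)=\exp_y(t\nabla f(y))$. By (3.3) and convexity of $f$, we have $f^\gamma\ge f(y)$ everywhere. So (3.4) gives $\lim_kq_k\le Q(\nabla f(y))$. Since every $q_k$ is a value of $Q\circ\nabla f$, the limit is the infimum. ∎

### 3.2 Relative smoothness

The pair $(f,Q)$ is *$L$-relatively smooth* if, for all $x,y\in\mathcal M$, the vectors $a=\nabla f(x)$ and $a'=\tau_{y\to x}\nabla f(y)$ satisfy
$$Q(a')-Q(a)-\langle\nabla Q_x(a),a'-a\rangle\le L\bigl(f(x)-f(y)+\langle a',\log_xy\rangle\bigr).$$
The bracket on the right is the Bregman divergence $f(x)-f(y)-\langle\nabla f(y),\log_yx\rangle$, which is nonnegative. The following observation from [DSW26] completes the proof of Theorem 1.1.

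**Lemma 3.3.** *If $(f,Q)$ is $L$-relatively smooth and $\eta L\le1$, then (1.2) holds.*

*Proof.* Take $x=x_k$ and $y=x_{k+1}$, and multiply by $\eta$. By (1.1),
$$\eta(q_{k+1}-q_k)+\langle a'-a,\log_xy\rangle\le f(x)-f(y)+\langle a',\log_xy\rangle.$$
Cancelling $\langle a',\log_xy\rangle$ gives (1.2). ∎

## 4 Convex optimization on moment polytopes

Section 4.1 reduces the rate to a lower bound on the Kempf–Ness function, and Section 4.2 proves that such a bound always exists. Section 4.3 treats the step size. Section 4.4 makes the bound explicit for integer tensors.

### 4.1 Choosing the ray last

Let $\Phi$ be admissible. At the point $g^\dagger g$, define $Q(g^\dagger Xg)=\Phi(X)$. By Section 2.2, $Q$ is well defined and invariant under parallel transport.

Put $Y_k=\nabla\Phi(\mu(v_k))$, $g_0=I$ and $g_{k+1}=e^{-\eta Y_k/2}g_k$. Then $v_k=g_k\cdot v$. The points $x_k=g_k^\dagger g_k$ satisfy $x_{k+1}=g_k^\dagger e^{-\eta Y_k}g_k$, which is (1.1) for $f=f_v$. Thus $q_k=\Phi(\mu(v_k))$, and (1.2) reads
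$$\eta(q_{k+1}-q_k)\le-\log\frac{\|v_{k+1}\|^2}{\|v_k\|^2}-\eta\operatorname{tr}[\mu(v_k)Y_k].\tag{4.1}$$

For $p,X\in\mathbb H$, define
$$h_p(X)=\min_{u\in K}\operatorname{tr}[upu^\dagger X],\qquad\kappa_p(v)=\sup_{X\in\mathbb H}\bigl\{f_v(I)-f_v(e^X)+h_p(X)\bigr\},$$
and let $\kappa(v)=\sup_{p\in\Delta(v)}\kappa_p(v)$. Note that $h_p(X)$ is continuous in $p$ and is unchanged when $p$ or $X$ is conjugated by $K$.

**Proposition 4.1.** *Under (4.1), $\eta k\,(q_k-\Phi(p))\le\kappa_p(v)$ for all $p\in\mathbb H$ and $k\ge1$.*

*Proof.* Write $x_k=e^X$ and choose $u\in K$ attaining $h_p(X)$. The ray $\gamma(t)=e^{t\,upu^\dagger}$ has $Q(\dot\gamma(0))=\Phi(p)$ and $b^\gamma(I)=0$. By (3.3), $-b^\gamma(x_k)\le h_p(X)$. Now apply (3.4). ∎

Applying Theorem 1.1 to all the rays $e^{t\,upu^\dagger}$ also gives the capacity form of the rate in [DSW26, §6.2]. Indeed, $2\log\operatorname{Cap}_p(v)$ is defined there as the supremum of $\inf f_v^\gamma$ over these rays. We will not need to estimate this capacity.

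### 4.2 Finiteness of the constant

The next proof adapts the compactness step in Richardson's proof of the Hilbert–Mumford criterion (see [Bir71]). Inequality (4.3) is a form of weak duality; compare [Hir25] and the minimax formula of [SDW26].

**Proposition 4.2.** *For every $v\neq0$, we have $\kappa(v)<\infty$.*

*Proof.* Choose an orthonormal basis in which all $\Pi(Y)$ with $Y\in\mathbb A$ are diagonal, with entries $\omega_j(Y)$. Every $X\in\mathbb H$ equals $u^\dagger Yu$ for some $u\in K$ and $Y\in\mathbb A$, and then
$$f_v(e^X)=\log\sum_j|(u\cdot v)_j|^2e^{\omega_j(Y)}.\tag{4.2}$$
Let $J(u)=\{j:(u\cdot v)_j\ne0\}$. We claim that
$$\max_{j\in J(u)}\omega_j(Y)\ge h_p(Y)\qquad(u\in K,\ Y\in\mathbb A,\ p\in\Delta(v)).\tag{4.3}$$
By continuity, we may assume $p=s(\mu(g\cdot v))$. Put $y=g^\dagger g$ and $\gamma(t)=e^{t\,u^\dagger Yu}$. Convexity and (3.1) give
$$f_v(\gamma(t))\ge t\,\langle\nabla f_v(y),w_t(y)\rangle-\mathcal O(1)\ge t\,h_p(Y)-\mathcal O(1).$$
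The second inequality holds because $w_t(y)=g^\dagger Y'g$ for a $K$-conjugate $Y'$ of $Y$. By (4.2), $f_v(\gamma(t))/t$ tends to the left side of (4.3). This proves the claim.

Each $u_0\in K$ has a neighborhood on which the numbers $|(u\cdot v)_j|^2$ with $j\in J(u_0)$ are bounded away from zero. Finitely many such neighborhoods cover $K$; let $c>0$ be a lower bound common to them. Given $X=u^\dagger Yu$, pick one of them that contains $u$. Then (4.2) at $u$ and (4.3) at $u_0$ give
$$f_v(e^X)\ge\log c+h_p(X)\qquad(p\in\Delta(v)).$$
Hence $\kappa(v)\le\log(\|v\|^2/c)$. ∎

### 4.3 Smooth objectives

For completeness, we include the overlap estimate of [DSW26, §6.3], applied directly to one step.

**Lemma 4.3.** *If $\Phi$ is $L$-smooth and $\eta LD(\pi)^2\le2$, then (4.1) holds.*

*Proof.* Scale so that $\|v_k\|=1$. Put $w=v_{k+1}/\|v_{k+1}\|$ and $\delta=-\log\|v_{k+1}\|^2-\eta\operatorname{tr}[\mu(w)Y_k]$. By Jensen's inequality,
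$$\langle v_k,w\rangle=\|v_{k+1}\|\,\langle w,e^{\eta\Pi(Y_k)/2}w\rangle\ge e^{-\delta/2}.$$
So $\varepsilon=(1-|\langle v_k,w\rangle|^2)^{1/2}$ satisfies $\varepsilon^2\le1-e^{-\delta}\le\delta$.

The operator $ww^\dagger-v_kv_k^\dagger$ equals $\varepsilon(aa^\dagger-bb^\dagger)$ for some unit vectors $a,b$. Pairing it with $\Pi(Z)$ for $\|Z\|_{\rm F}=1$ shows that $\|\mu(w)-\mu(v_k)\|_{\rm F}\le\varepsilon D(\pi)$. By smoothness,
$$\eta\bigl(q_{k+1}-q_k-\operatorname{tr}[(\mu(w)-\mu(v_k))Y_k]\bigr)\le\tfrac12\eta LD(\pi)^2\varepsilon^2\le\delta.$$
This rearranges to (4.1). ∎

Theorem 1.2 follows from Proposition 4.1 at a minimizer $p\in\Delta(v)$, together with Proposition 4.2 and Lemma 4.3.

### 4.4 Tensor action and entanglement polytopes

For the tensor action, the spectrum of $\Pi(X)$ has width at most $\sqrt2\sum_\ell\|X_\ell\|_{\rm F}\le\sqrt{2d}\,\|X\|_{\rm F}$. So Lemma 4.3 gives the step size in Theorem 1.3.

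To bound $\kappa(T)$, we project a large tensor power of $T$ and use that a positive integer is at least one. This principle underlies earlier capacity bounds [BFG+18]; see also [FW20]. Here the projections can be plain antisymmetrizers.

Let $\mathcal B$ be a partition of $[m]=\{1,\dots,m\}$ into blocks of size at most $n$. Let $\lambda_i(\mathcal B)$ count the blocks of size at least $i$, and let $\Gamma_{\mathcal B}$ be the group of permutations preserving each block. Then $|\Gamma_{\mathcal B}|=\prod_{B\in\mathcal B}|B|!\le n^m$. The operator
$$A_{\mathcal B}=\frac1{|\Gamma_{\mathcal B}|}\sum_{\sigma\in\Gamma_{\mathcal B}}\operatorname{sgn}(\sigma)\,\sigma$$
is the orthogonal projection of $(\mathbb C^n)^{\otimes m}$ onto $\bigotimes_{B\in\mathcal B}\bigwedge^{|B|}\mathbb C^n$. It commutes with every $g^{\otimes m}$.

If a Hermitian $X$ has eigenvalues $\alpha_1\le\dots\le\alpha_n$, the least eigenvalue of $e^X$ on $\bigwedge^j\mathbb C^n$ is $e^{\alpha_1+\dots+\alpha_j}$. Therefore
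$$(e^X)^{\otimes m}\succeq e^{\sum_i\lambda_i(\mathcal B)\alpha_i}A_{\mathcal B}.\tag{4.4}$$

The next lemma is a weak form of the spectrum estimation theorem of Keyl and Werner [KW01]. We prove it directly, using the leading-term argument familiar from standard Young tableaux.

**Lemma 4.4.** *Let $\rho\succeq0$ have trace one and eigenvalues $p_1\ge\dots\ge p_n$, and let $\varepsilon>0$. Let $P_m$ be the orthogonal projection onto the sum of the images of all $A_{\mathcal B}$ with $\max_i|\lambda_i(\mathcal B)/m-p_i|\le\varepsilon$. Then $\operatorname{tr}[P_m\rho^{\otimes m}]\to1$ as $m\to\infty$.*

*Proof.* By unitary invariance, assume $\rho=\operatorname{diag}(p)$. Put $r=\lceil m^{2/3}\rceil$. For a word $w\in[n]^m$, let $N_i(j)$ count the letter $i$ among the first $j$ positions. Call $w$ *typical* if $|N_i(j)-jp_i|<r/2$ for all $i,j$. By Hoeffding's inequality, a word with independent letters of law $p$ is typical with probability at least $1-2nm\,e^{-r^2/(2m)}$, which tends to one.

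To a typical $w$ we assign a partition $\mathcal B(w)$. The first $(i-1)r$ occurrences of each letter $i$ become singletons (all occurrences, if there are fewer). For $a\ge1$, the block $B_a$ collects the $a$-th remaining occurrence of every letter that has one.

Suppose that $B_a$ contains the letter $i+1$, at position $j$. Typicality and $p_i\ge p_{i+1}$ give
$$N_i(j)>N_{i+1}(j)-r=a+(i-1)r.$$
So $B_a$ contains the letter $i$ at an earlier position. Thus $w$ spells $1,2,\dots,|B_a|$ on $B_a$, from left to right.

It follows that the number of $B_a$ of size at least $i$ is the number of remaining occurrences of $i$. There are at most $n^2r$ other blocks, so $\lambda_i(\mathcal B(w))=mp_i+\mathcal O(n^2r)$. For large $m$, therefore, $A_{\mathcal B(w)}e_w$ lies in the image of $P_m$, where $e_w=e_{w_1}\otimes\dots\otimes e_{w_m}$.

Since $w$ is strictly increasing on each block, every nonidentity element of $\Gamma_{\mathcal B(w)}$ makes it lexicographically larger. So $w$ is the least word occurring in $A_{\mathcal B(w)}e_w$, and these vectors are linearly independent. Group them by the letter counts of $w$. Different groups span orthogonal subspaces, and $\rho^{\otimes m}$ acts on each by the scalar $p_{w_1}\cdots p_{w_m}$. Hence
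$$\operatorname{tr}[P_m\rho^{\otimes m}]\ge\sum_{w\text{ typical}}p_{w_1}\cdots p_{w_m}\longrightarrow1.\qquad∎$$

*Proof of Theorem 1.3.* Put $N=n_1\cdots n_d$. We must show that $f_T(e^X)\ge h_p(X)-\log N$ for all $X\in\mathbb H$ and $p\in\Delta(T)$. By continuity, assume that $p$ lists the marginal spectra of a unit vector $S\in G\cdot T$.

Fix $\varepsilon>0$ and apply Lemma 4.4 to each marginal of $S$. For large $m$, we obtain projections $P^{(1)},\dots,P^{(d)}$ on distinct factors with $\|(I-P^{(\ell)})S^{\otimes m}\|^2<1/d$. They commute, so their product does not annihilate $S^{\otimes m}$. The image of this product is the sum of the images of the projections
$$A=I\otimes A_{\mathcal B_1}\otimes\dots\otimes A_{\mathcal B_d},\qquad\text{where }|\lambda_i(\mathcal B_\ell)/m-p_{\ell,i}|\le\varepsilon\text{ for all }\ell,i.$$
Hence $AS^{\otimes m}\ne0$ for one such $A$. Since $A$ commutes with the group action, also $AT^{\otimes m}\ne0$.

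The number $\langle T^{\otimes m},AT^{\otimes m}\rangle$ is therefore positive. Multiplied by $\prod_\ell|\Gamma_{\mathcal B_\ell}|\le N^m$, it becomes a Gaussian integer, so it is at least $N^{-m}$. Let $\alpha_{\ell,1}\le\dots\le\alpha_{\ell,n_\ell}$ be the eigenvalues of $X_\ell$. By (4.4),
$$\langle T,e^X\cdot T\rangle^m\ge N^{-m}\exp\Bigl(\sum_{\ell,i}\lambda_i(\mathcal B_\ell)\,\alpha_{\ell,i}\Bigr).$$
Take logarithms, divide by $m$, and let $\varepsilon\to0$. We obtain $f_T(e^X)\ge\sum_{\ell,i}p_{\ell,i}\alpha_{\ell,i}-\log N$. The sum equals $\operatorname{tr}[upu^\dagger X]$ for some $u\in K$, so it is at least $h_p(X)$. ∎

## 5 Application: quantum functionals and entropic tensor scaling

The entropy is not smooth, so (4.1) needs a separate proof. In [DSW26, §7.2] it is reduced to one inequality per tensor factor, and each of these is proved by pinching and data processing for the quantum relative entropy. We obtain the same inequalities by differentiating an interpolation bound at an endpoint, as in classical proofs of entropic uncertainty relations [Hirs57, MU88].

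We use the three-lines theorem in the following form. If an entire function is bounded on the strip $0\le\operatorname{Re}z\le1$, then any bound on its modulus on the two boundary lines holds throughout the strip. Below, matrices with index $\ell$ act on the $\ell$-th tensor factor.

**Lemma 5.1** (Entropy inequality). *Let $T$ be a concise unit tensor with marginals $\rho_\ell$. Put $S=\prod_j\rho_j^{-\theta_j/2}\,T$ and $\sigma_\ell=S^{(\ell)}S^{(\ell)\dagger}$. Then $\sum_\ell\theta_\ell\operatorname{tr}[\sigma_\ell\log\sigma_\ell]\le0$.*

*Proof.* Each $\sigma_\ell$ is positive definite, because the group action preserves conciseness. Define
$$Z_\ell=\frac12\Bigl(\sum_j\theta_j\log\rho_j-\log\rho_\ell\Bigr),\qquad F_\ell(z)=\langle S,\sigma_\ell^{z/2}e^{zZ_\ell}S\rangle.$$
The function $F_\ell$ is entire and bounded on the strip. For $\operatorname{Re}z=0$, both operators in it are unitary, so $|F_\ell(z)|\le\|S\|^2$.

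For $z=1+it$, put $W=e^{zZ_\ell}S=e^{itZ_\ell}\rho_\ell^{-1/2}T$. Since $e^{itZ_\ell}$ is a tensor product of unitaries, $W^{(\ell)}W^{(\ell)\dagger}=I$. Hence $\|\sigma_\ell^{z/2}W\|^2=\operatorname{tr}\sigma_\ell=\|S\|^2$, and again $|F_\ell(z)|\le\|S\|^2$.

By the three-lines theorem, $|F_\ell|\le\|S\|^2=F_\ell(0)$ on $[0,1]$. Therefore
$$0\ge F_\ell'(0)=\tfrac12\operatorname{tr}[\sigma_\ell\log\sigma_\ell]+\langle S,Z_\ell S\rangle.$$
Multiply by $\theta_\ell$ and sum over $\ell$, using $\sum_\ell\theta_\ell Z_\ell=0$. ∎

*Proof of Theorem 1.4.* Let $\Phi(\rho)=\sum_\ell\theta_\ell\operatorname{tr}[\rho_\ell\log\rho_\ell]$ on positive semidefinite tuples, and $\Phi=\infty$ elsewhere. This objective is admissible because $T$ is concise. Its gradient has components $\theta_\ell(\log\rho_\ell+I)$.

Take $\eta=1$, scale $v_k$ to be a unit vector, and apply Lemma 5.1 to it. Then $v_{k+1}=e^{-1/2}S$, so (1.3) agrees with (1.4) up to scalars. Also $\operatorname{tr}[\mu(v_k)Y_k]=q_k+1$. Thus (4.1) says that $q_{k+1}\le-\log\|S\|^2$. This holds by the lemma, since
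$$q_{k+1}=\|S\|^{-2}\sum_\ell\theta_\ell\operatorname{tr}[\sigma_\ell\log\sigma_\ell]-\log\|S\|^2.$$
Now apply Theorem 1.2, noting that $\min_{\Delta(T)}\Phi=-E_\theta(T)$. ∎

## Appendix A. Other actions of the general linear group

Polynomial iteration bounds for two further classes of actions are given in [DSW26, §§6.5–6.6]. Both follow from Theorem 1.3.

**Corollary A.1** (Tensor power action). *Let $\mathrm{GL}(n)$ act on $\mathbb C^{n_0}\otimes(\mathbb C^n)^{\otimes d}$ by $I\otimes g^{\otimes d}$. Every Gaussian integer tensor $T\ne0$ satisfies $\kappa(T)\le\log(d\,n^d\|T\|^2)$.*

*Proof.* Following [DSW26], stack the $d$ cyclic shifts of $T$ into a tuple $T'$, and let $\mathrm{GL}(n)^d$ act on it. Then $f_{T'}(x,\dots,x)=f_T(x)+\log d$, and each marginal of $(g,\dots,g)\cdot T'$ equals $\mu(g\cdot T)/d$. So $p\in\Delta(T)$ gives $p'=(p/d,\dots,p/d)\in\Delta(T')$, and $h_{p'}(X,\dots,X)=h_p(X)$. Hence $\kappa_p(T)\le\kappa_{p'}(T')\le\log(n^d\|T'\|^2)$, where $\|T'\|^2=d\|T\|^2$. ∎

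**Corollary A.2** (Polynomial actions). *Let $\pi\colon\mathrm{GL}(n)\to\mathrm{GL}(N)$ be a homogeneous polynomial representation of degree $d\geq1$. Suppose that, for some positive integer $R'$, the entries of $R'\pi(g)$ have integer coefficients of modulus at most $R$. Suppose also that the invariant norm satisfies $\|w\|_2\le M\|w\|$. Then every nonzero $v\in\mathbb Z[\mathrm i]^N$ satisfies*
$$\kappa(v)\le\log(d\,n^dC^2\|v\|^2),\qquad C=d!\,n^dNRM.$$

*Proof.* There is a unique expansion
$$d!\,R'\,\pi(g)w=\sum_{a,b\in[n]^d}\iota(w)_{a,b}\,g_{a_1b_1}\cdots g_{a_db_d}$$
whose coefficients $\iota(w)_{a,b}\in\mathbb C^N$ are invariant under simultaneous permutations of $a$ and $b$. The linear map $\iota$ is injective. It has integer entries of modulus at most $d!R$, so $\|\iota(w)\|\le C\|w\|$. The identity $\pi(gh)=\pi(g)\pi(h)$ shows that $\iota$ intertwines $\pi$ with the tensor power action on the index $b$. For $T=\iota(v)$, the difference $f_T-f_v$ is therefore bounded, and it is at most $2\log C$.

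Let $p\in\Delta(v)$. By Proposition 4.2, $\kappa_p(v)$ is finite, and hence so is $\kappa_p(T)$. Let $\Phi$ be half the squared distance to the convex hull of the $K$-orbit of $p$. This objective is admissible and $1$-smooth, and $\Phi(p)=0$. By Lemma 4.3 and Proposition 4.1, its values along (1.3), started at $T$ with a small step size, tend to zero. So the compact set $\Delta(T)$ contains a point $q$ of that convex hull.

For this point, $h_q\ge h_p$. Corollary A.1 now gives $f_T(e^X)\ge h_p(X)-\log(d\,n^d)$ for all $X$. Since $f_v\ge f_T-2\log C$, the claim follows. ∎
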